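\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\rl}{\mathcal{L}}
\newcommand{\trel}{{\rm t}_{\textsc{rel}}}
\newcommand{\tsep}{{\rm t}_{\textsc{sep}}}
\newcommand{\dd}{{\rm d}_{\textsc{sep}}}

\title{An exact formula behind the separation cutoff\\ for Activated Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bristiel and Salez proved that, for Activated Random Walks on a finite network, separation cutoff is equivalent to the product condition. We give a simpler proof, based on an exact formula: in continuous time, the separation distance is the tail of a maximum of explicit linear forms in independent exponential variables, one variable per site. The formula comes from integrating the strong Markov property of a single random walk, and one application of Harris' inequality then bounds the cutoff window. Their expression for the relaxation time and their mixing-time estimates also follow in a few lines.
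\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

\emph{Activated Random Walks} (ARW) are a much studied model of self-organized criticality \cite{RS,Rolla}, in which random walkers fall asleep when left alone and are woken by their visitors. On a finite network with a sink, one can repeatedly drop in a particle and wait for the activity to end. This defines a non-reversible Markov chain whose equilibrium is still poorly understood.

Levine and Liang \cite{LL} discovered that this chain is exactly at equilibrium once \emph{Internal Diffusion Limited Aggregation} (IDLA) has filled the network. Bristiel and Salez \cite{BS} showed that the filling time determines the separation distance. By studying a grand coupling of IDLA, they then characterized separation cutoff on all networks. Total-variation cutoff is a different problem, solved on the interval by Hoffman, Johnson, Junge and Meisel \cite{HJJM}.

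The purpose of this note is to point out that the law of the filling time can simply be computed. Once this is done, the theorems of \cite{BS} become elementary statements about independent exponential variables.

\subsection{Setup}

\paragraph{Geometry.} Let $V$ be a set of $n\ge 1$ sites, and let $K$ be a sub-stochastic matrix on $V$ with no stochastic principal sub-matrix. A \emph{$K$-walk} steps from $x$ to $y$ with probability $K(x,y)$ and dies with the remaining probability, so its life-time is almost surely finite. Given a probability measure $\nu$ on $V$, a \emph{$(K,\nu)$-walk} is a $K$-walk whose starting point has law $\nu$. We set
\[
H(y,x):=\PP(\text{a $K$-walk from $y$ visits $x$}),\qquad p(x):=\sum_{y\in V}\nu(y)H(y,x).
\]
The starting point counts as visited, so $H(x,x)=1$. We assume that $p_\star:=\min_x p(x)$ is positive.

\paragraph{Dynamics.} Fix $\lambda\in(0,\infty)$. Active particles move as independent $K$-walks, making steps at rate $1$. An active particle that is alone on its site falls asleep at rate $\lambda$, and then stays put until another particle arrives there. Running this evolution until no active particle is left is called \emph{stabilization}. The outcome lies in $\cX:=\{0,{\rm s}\}^V$, where $0$ stands for an empty site and ${\rm s}$ for a sleeping particle.

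We use the standard \emph{Abelian property} (\cite{RS}, \cite[Section 1.3]{LL}): the active particles may be updated one at a time, in any order chosen along the way, without changing the law of the outcome. In particular, stabilizing after each of several insertions gives the same law as stabilizing once, after all of them.

\paragraph{The ARW chain.} One step of the ${\rm ARW}(K,\lambda,\nu)$ chain adds an active particle at a site drawn from $\nu$, and stabilizes. Its transition matrix $P$ on $\cX$ is irreducible and aperiodic (see \cite{LL}), and we call $\pi$ its invariant law.

\paragraph{Separation distance, relaxation time and mixing time.} Let $\rho$ be the largest modulus of an eigenvalue of $P$ other than $1$. For integers $t\ge0$ and for $\varepsilon\in(0,1)$, define
\[
\dd(t):=\max_{\eta,\eta'\in\cX}\left(1-\frac{P^t(\eta,\eta')}{\pi(\eta')}\right),\qquad
\tsep(\varepsilon):=\min\{t\colon\dd(t)\le\varepsilon\},\qquad
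\trel:=\frac1{1-\rho},
\]
and abbreviate $\tsep:=\tsep(1/2)$. As for every finite ergodic chain (see, e.g., \cite{AD}), we have
\begin{equation}\label{general}
\dd(s+t)\le\dd(s)\,\dd(t),\qquad \lim_{t\to\infty}\dd(t)^{1/t}=\rho.
\end{equation}
Indeed, let $\Pi$ be the matrix whose rows all equal $\pi$. The first claim holds because the non-negative matrices $P^s-(1-\dd(s))\Pi$ and $P^t-(1-\dd(t))\Pi$ have product $P^{s+t}-(1-\dd(s)\dd(t))\Pi$. The second is Gelfand's formula for $(P-\Pi)^t=P^t-\Pi$, whose rows sum to zero and whose norm is therefore comparable to $\dd(t)$.

\subsection{Main results}

Everything will be deduced from one identity. Let $\xi=(\xi_y)_{y\in V}$ be independent exponential variables with mean $1$, and set
\begin{equation}\label{def:Phi}
\Phi(\xi):=\max_{x\in V}\sum_{y\in V}c(y,x)\,\xi_y,\qquad\text{where}\qquad c(y,x):=\frac{H(y,x)}{p(x)}\in\left[0,\frac1{p_\star}\right].
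\end{equation}
Propositions \ref{pr:reduction} and \ref{pr:formula} below say that, for every $u\ge0$,
\begin{equation}\label{formula}
\sum_{t\ge0}\frac{e^{-u}u^t}{t!}\,\dd(t)=\PP\left(\Phi(\xi)>u\right).
\end{equation}
We have not found this formula in the literature. The three theorems that we derive from it are due to Bristiel and Salez, up to numerical constants, and are numbered as in \cite{BS}.

\paragraph{Relaxation time.} The largest coefficient in (\ref{def:Phi}) turns out to be the relaxation time.

\begin{theorem}[Relaxation time]\label{th:trel}
We have $\trel=1/p_\star$.
\end{theorem}

\paragraph{Window and cutoff.} A sequence of chains has a separation \emph{cutoff} if $\tsep(\varepsilon)-\tsep(1-\varepsilon)=o(\tsep)$ for each $\varepsilon\in(0,1/2)$. It satisfies the \emph{product condition} if $\trel=o(\tsep)$. The central result of \cite{BS} is the following, which appears there with $8$ in place of $4$.

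\begin{theorem}[Mixing window and cutoff]\label{th:cutoff}
For all $(K,\lambda,\nu)$ and all $\varepsilon\in(0,1/2)$,
\[
\tsep(\varepsilon)-\tsep(1-\varepsilon)\le\sqrt{\frac{4\,\trel\,\tsep}{\varepsilon}}.
\]
Hence the product condition implies cutoff. Conversely, along any sequence with $\tsep\to\infty$, cutoff implies the product condition.
\end{theorem}

The customary proviso $\tsep\to\infty$ is automatic when $n\to\infty$, since $\tsep\ge n$. It cannot be dropped: when $n=1$, the window is zero while $\trel=\tsep=1$.

\paragraph{Mixing time.} The last result locates the window in terms of
\[
\rl:=\frac{n}{\sum_{x}p(x)},\qquad \rr:=\max_{x\in V}\sum_{y\in V}c(y,x).
\]

\begin{theorem}[Mixing-time estimates]\label{th:tsep}
We have $\rl\le\trel\le\rr$ and
\[
\max\left\{\frac{\trel}2,\ n,\ \frac{\rl\log n}{2}\right\}\le\tsep\le\left(\sqrt{\rr}+2\sqrt{\trel\log n}\right)^2.
\]
\end{theorem}

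\begin{remark}
The arXiv version of \cite{BS} has $\rl\log n/5$ on the left and the constant $3$ on the right. It also states $\tsep\ge\trel$, but the argument given there yields $\trel/2$, and some loss is unavoidable. For $K=0$ and $\nu=(0.9,0.1)$, one has $\dd(t)=0.9^t+0.1^t$ for $t\ge1$, so that $\tsep=7$ and $\trel=10$.
\end{remark}

\paragraph{Relation to earlier work.} We keep two steps of \cite{BS}: the reduction to IDLA, for which we give a shorter proof, and the final passage from a variance bound to a window bound. In between, \cite{BS} couples the IDLA chains from all initial sets, proves that this coupling is monotone and concave, deduces a bound on the increments of the expected filling time, and applies a variance estimate of Aldous \cite{Aldous}. Their Theorems 1 and 3 need further arguments: stochastic comparisons with geometric variables, and a count of discarded trajectories in the style of \cite{LBG}. Formula (\ref{formula}) replaces all of this.

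The ingredients of its proof are classical. Exponential thresholds are the device behind Kurtz's random time changes \cite{Kurtz} and Sellke's construction of epidemics \cite{Sellke}. Applied to IDLA, they produce a version of the divisible sandpile of Levine and Peres \cite{LP} with random capacities. Formula (\ref{formula}) expresses a filling probability as the exponential measure of a polytope, and in this respect it is related to the known links between one-dimensional IDLA and mixed volumes (see \cite{NT} and the references therein).

\subsection{Examples}

The applications in \cite{BS} (non-amenable graphs, transitive graphs with a sink, wheel-like graphs, Euclidean balls) use the ARW chain only through Theorems \ref{th:trel}--\ref{th:tsep}, and we do not repeat them. Here instead are two cases where $\Phi$ takes a familiar form.

\paragraph{Isolated sites.} If $K=0$, then $H$ is the identity matrix and $\Phi(\xi)=\max_x\xi_x/\nu(x)$. This is the usual continuous-time solution of the coupon collector's problem.

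\paragraph{Complete graph with a sink.} Consider simple random walk on the complete graph with $n+1$ vertices, killed at one of them, and take $\nu$ uniform on the others. By symmetry $H(y,x)=1/2$ for $y\neq x$, so
\[
\Phi(\xi)=\frac{n}{n+1}\left(\sum_{y\in V}\xi_y+\max_{y\in V}\xi_y\right).
\]

\section{Proofs}

Section \ref{sec:reduc} identifies $\dd$ with the tail of the IDLA filling time, and Section \ref{sec:formula} computes the law of that time. The three theorems are then derived in Sections \ref{sec:trel}--\ref{sec:tsep}.

\subsection{Reduction to IDLA}\label{sec:reduc}

For $S\subseteq V$ and $y\in V$, let
\[
q_S(y):=\PP(\text{a $(K,\nu)$-walk visits $V\setminus S$, and does so first at $y$}).
\]
This is zero for $y\in S$, and $\sum_yq_S(y)\ge p_\star$ whenever $S\ne V$. The IDLA chain $(\cS_t)_{t\ge0}$ starts from $\emptyset$, moves from $S$ to $S\cup\{y\}$ with probability $q_S(y)$, and otherwise stays at $S$. We write $Q$ for its transition matrix and $T:=\min\{t\colon\cS_t=V\}$ for its \emph{filling time}.

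In the next statement, the inequality $\le$ is due to \cite{LL}, building on a coupling of Shellef \cite{Shellef}, and the equality to \cite{BS}. We recast their argument as an intertwining relation, in the spirit of \cite{DFill,DFulton}.

\begin{prop}[Separation and filling]\label{pr:reduction}
For every integer $t\ge0$, we have $\dd(t)=\PP(T>t)$.
\end{prop}

\begin{proof}
Let $A_S$ be the transition matrix on $\cX$ of the operation ``add one active particle at each site of $S$, then stabilize''. By the Abelian property, $A_SP$ describes the same operation with one extra particle added at a $\nu$-distributed site, and we may move that particle first. While in $S$ it is never alone, so it cannot fall asleep, and all the particles it meets are already active. Letting it walk until it dies or stands outside $S$, we obtain
\[
A_SP=\sum_{S'\subseteq V}Q(S,S')A_{S'}.
\]
Since $A_\emptyset=I$, induction gives $P^t=\EE[A_{\cS_t}]$. The case $S=V$ reads $A_VP=A_V$, so each row of $A_V$ equals $\pi$. Therefore, for all $\eta,\eta'\in\cX$,
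\[
P^t(\eta,\eta')=\PP(T\le t)\,\pi(\eta')+\EE\left[A_{\cS_t}(\eta,\eta')\mathbf 1_{\{\cS_t\ne V\}}\right].
\]
The last term is non-negative. It vanishes when $\eta$ is empty and $\eta'$ is full, because fewer than $n$ particles cannot occupy $n$ sites.
\end{proof}

\subsection{The law of the filling time}\label{sec:formula}

Give the steps of IDLA independent exponential durations $\sigma_1,\sigma_2,\ldots$ of mean $1$, independent of the chain. The resulting Markov process jumps from $S$ to $S\cup\{y\}$ at rate $q_S(y)$, and it reaches $V$ at time
\[
\tau:=\sigma_1+\cdots+\sigma_T.
\]
By Proposition \ref{pr:reduction}, the left side of (\ref{formula}) is $\PP(\tau>u)$. The following is the heart of the paper.

\begin{prop}[Exact formula]\label{pr:formula}
The variables $\tau$ and $\Phi(\xi)$ have the same law.
\end{prop}

\begin{proof}
Put an empty bucket of volume $\xi_y$ at each site $y$. Whenever the set of full buckets is $S$, pour water into each bucket $y$ at speed $q_S(y)$. Let $\cC_u$ be the set of full buckets at time $u$.

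The process $(\cC_u)_{u\ge0}$ is continuous-time IDLA. Indeed, suppose that it has just arrived at $S\neq V$ and that, given its past, the unfilled volumes $(\xi'_y)_{y\notin S}$ are independent standard exponentials, as they are initially. The next jump is decided by a race between the independent clocks $\xi_y'/q_S(y)$, which are exponential with rates $q_S(y)$. By lack of memory, given the winner and the duration of the race, the other unfilled volumes are again independent standard exponentials. The claim follows by induction.

We may thus take $\tau$ to be the time at which the last bucket is filled. By then each bucket has received exactly its volume:
\begin{equation}\label{volume}
\xi_y=\int_0^\tau q_{\cC_u}(y)\,{\rm d}u.
\end{equation}
Now fix $S\subseteq V$ and $x\in V$. By the strong Markov property, $\sum_yq_S(y)H(y,x)$ is the probability that a $(K,\nu)$-walk visits $x$ at or after its first visit to $V\setminus S$. Hence
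\begin{equation}\label{markov}
\sum_{y\in V}q_S(y)H(y,x)\le p(x),\qquad\text{with equality if }x\notin S.
\end{equation}
Take $S=\cC_u$ in (\ref{markov}) and integrate over $u\in[0,\tau)$. By (\ref{volume}), we get
\[
\sum_{y\in V}\xi_yH(y,x)\le\tau\,p(x),\qquad\text{with equality if $x$ is the last site filled.}
\]
Dividing by $p(x)$ and maximizing over $x$ gives $\Phi(\xi)=\tau$.
\end{proof}

From now on we write $\Phi=\Phi(\xi)$ and $\Sigma:=\sum_y\xi_y$. Conditionally on $T$, the variable $\tau$ is a sum of $T$ independent standard exponentials. Proposition \ref{pr:formula} therefore yields, for $\theta\in(0,1)$,
\begin{equation}\label{transfer}
\EE[\Phi]=\EE[T],\qquad\Var(\Phi)=\Var(T)+\EE[T],\qquad\EE\left[e^{\theta\Phi}\right]=\EE\left[(1-\theta)^{-T}\right].
\end{equation}

\subsection{Proof of Theorem \ref{th:trel}}\label{sec:trel}

If $x_\star$ minimizes $p$, then (\ref{def:Phi}) shows that
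\[
\xi_{x_\star}/p_\star\le\Phi\le\Sigma/p_\star.
\]
So the last expectation in (\ref{transfer}) is finite if and only if $\theta<p_\star$. On the other hand, $\PP(T>t)^{1/t}\to\rho$ by (\ref{general}) and Proposition \ref{pr:reduction}, so the same expectation is finite for $\theta<1-\rho$ and infinite for $\theta>1-\rho$. Thus $1-\rho=p_\star$. \qed

\subsection{Proof of Theorem \ref{th:cutoff}}\label{sec:cutoff}

Recall Harris' inequality \cite{Harris}, \cite[Theorem 2.15]{BLM}: two square-integrable, coordinate-wise non-decreasing functions of independent real random variables have non-negative covariance. Using it to compare a function with a linear one, as we now do, is a familiar trick (see, e.g., \cite{Newman}).

\begin{lemma}[Variance]\label{lm:var}
We have $\Var(T)\le(\trel-1)\,\EE[T]$.
\end{lemma}

\begin{proof}
All the coefficients $c(y,x)$ lie in $[0,\trel]$, by Theorem \ref{th:trel}. Hence both $\Phi$ and
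\[
\trel\Sigma-\Phi=\min_{x\in V}\sum_{y\in V}\left(\trel-c(y,x)\right)\xi_y
\]
are non-decreasing in $\xi$, and Harris' inequality gives $\Var(\Phi)\le\trel\Cov(\Phi,\Sigma)$. Next, $\Phi=\Sigma\,\Phi(\xi/\Sigma)$ by homogeneity, and $\xi/\Sigma$ is independent of $\Sigma$ because the density of $\xi$ depends only on the sum of the coordinates. As $\Var(\Sigma)=n=\EE[\Sigma]$, we find
\[
\Cov(\Phi,\Sigma)=\Var(\Sigma)\,\EE[\Phi(\xi/\Sigma)]=\EE[\Phi].
\]
So $\Var(\Phi)\le\trel\EE[\Phi]$, which is the claim by (\ref{transfer}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cutoff}]
Write $\mu:=\EE[T]$. By Proposition \ref{pr:reduction} and the sub-multiplicativity in (\ref{general}),
\begin{equation}\label{mean}
\mu=\sum_{t\ge0}\dd(t)\le\tsep\sum_{k\ge0}2^{-k}=2\,\tsep.
\end{equation}
Let $a:=\tsep(1-\varepsilon)$ and $b:=\tsep(\varepsilon)$. The events $\{T\le a\}$ and $\{T\ge b\}$ each have probability at least $\varepsilon$, so
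\[
\Var(T)\ge\varepsilon(\mu-a)_+^2+\varepsilon(b-\mu)_+^2\ge\frac{\varepsilon}{2}(b-a)^2.
\]
Since $\Var(T)\le2\,\trel\tsep$ by Lemma \ref{lm:var} and (\ref{mean}), the window bound follows.

For the converse, note that (\ref{general}) gives $\dd(t)\ge\dd(kt)^{1/k}\to\rho^t$ as $k\to\infty$. Cutoff implies $\dd(2\tsep)\to0$, and hence $(1-1/\trel)^{2\tsep}\to0$. When $\tsep\to\infty$, this rules out any subsequence along which $\tsep=O(\trel)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:tsep}}\label{sec:tsep}

The inequalities $\rl\le\trel\le\rr$ follow from Theorem \ref{th:trel} and $H(x,x)=1$, and $\tsep\ge n$ holds because $T\ge n$. The other bounds come from estimating $\mu=\EE[\Phi]$.

\paragraph{Lower bounds.} Keeping only the terms $y=x$ in (\ref{def:Phi}) gives $\Phi\ge\max_x\xi_x/p(x)$. In particular $\mu\ge\trel$. Moreover, since $z\mapsto\log(1-e^{-z})$ is concave, we have for $u>0$
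\[
\PP(\Phi\le u)\le\prod_{x\in V}\left(1-e^{-up(x)}\right)\le\left(1-e^{-u/\rl}\right)^n=\PP\left(\rl\max_{x\in V}\xi_x\le u\right).
\]
Therefore $\mu\ge\rl\left(1+\frac12+\cdots+\frac1n\right)\ge\rl\log n$. We conclude with (\ref{mean}).

\paragraph{Upper bound.} If $n=1$ then $\tsep=\rr=1$, so assume $n\ge2$. Let $\alpha\in(0,1)$ and $\theta:=\alpha/\trel$. Using Jensen's inequality, and then $-\log(1-z)\le z/(1-\alpha)$ for $z\in[0,\alpha]$, we get
\[
e^{\theta\mu}\le\EE\left[e^{\theta\Phi}\right]\le\sum_{x\in V}\prod_{y\in V}\frac1{1-\theta c(y,x)}\le n\exp\left(\frac{\theta\rr}{1-\alpha}\right).
\]
Taking logarithms and optimizing over $\alpha$ yields
\[
\mu\le\inf_{0<\alpha<1}\left\{\frac{\trel\log n}{\alpha}+\frac{\rr}{1-\alpha}\right\}=\left(\sqrt\rr+\sqrt{\trel\log n}\right)^2.
\]
Finally, $\PP(T\ge\tsep)>1/2$, so Chebyshev's inequality and Lemma \ref{lm:var} give
\[
\tsep\le\mu+\sqrt{2\,\trel\,\mu}\le\left(\sqrt\mu+\sqrt{\trel/2}\right)^2.
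\]
Since $1/2\le\log n$, the proof is complete. \qed

\end{document}
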